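\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbb I}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\hel}{\mathfrak h}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks

\title{Sharp Mean-Field Approximation of Latent Variable Process Models on Co-Evolving Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

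\begin{document}
\maketitle

\begin{abstract}
We consider the co-evolving latent space network of Ganguly, Spiliopoulos and Sussman, who proved that a sample of fixed size $k$ from the $n$ agents converges weakly to a mean-field limit. We determine the rate of this convergence in total variation, jointly for the opinion and edge trajectories, for all $k\le n$ and for merely measurable interaction kernels. Suppose the initial opinions are i.i.d.\ and the noise is smooth. For kernels that decay at most exponentially, and data with all exponential moments and an atomless initial law, the distance is of exact order $k/n$. For kernels of finite range it is $O(k\kappa_n/n)$, where $\kappa_n$ is a truncated mean of the inverse limiting degree. This factor is bounded for Gaussian data and cannot be removed in general. We also prove the limit theorem itself without exchangeability and under much weaker moment conditions. The rates come from a general inequality for exchangeable arrays, which turns a global entropy bound and a one-particle estimate into a $k/n$ bound for every $k$.
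\end{abstract}

\noindent Keywords: Interacting particle systems, co-evolving networks, opinion dynamics, mean-field, propagation of chaos, relative entropy

\section{Introduction}

In many models of opinion formation, agents move towards their neighbors in a network, while the network rewires according to the opinions of the agents \cite{HK,Zhu}. Mean-field theory \cite{Szn} replaces such a system by independent copies of one nonlinear process. To use the replacement one needs to know how large the error is, and how many agents can be observed together before their dependence becomes visible. This paper answers both questions for a class of co-evolving networks with persistent edges and degree-normalized interactions.

The class was introduced by Ganguly, Spiliopoulos and Sussman \cite{GSS}. They proposed to follow a random sample of $k$ agents together with the subnetwork it induces, and they identified the limit. Their main result \cite[Theorem 2.8]{GSS} is weak convergence for fixed $k$. It assumes exchangeable initial opinions, a.e.\ continuous kernels, all exponential moments, and interactions that either decay at most exponentially or have finite range. Ganguly and Spiliopoulos \cite{GS} extended the weak limit theorems to several types of agents and edges, under a uniform integrability hypothesis which they verify from exponential moments. Other models with adaptive edges are treated by Bayraktar and Wu \cite{BW}, who also prove a central limit theorem, and by Fournier and Zhou \cite{FZ}, who obtain Wasserstein rates.

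Much more is known about rates when there is no network. Samples of size $k=o(n)$ were studied by Ben Arous and Zeitouni \cite{BZ}. A bound on the relative entropy of the whole system, as in \cite{JW}, gives the total variation rate $\sqrt{k/n}$ by subadditivity. Lacker \cite{Lac} showed that the true rate for pairwise interacting diffusions is $k/n$, using a hierarchy of differential inequalities. His method has been extended to long times \cite{LLF} and to coefficients that are nonlinear in the measure \cite{AL}. Results in discrete time include expansions for Feynman--Kac particle models \cite{DDP}, Wasserstein estimates for Lipschitz chains \cite{Vuc}, and global entropy bounds for coupled maps \cite{Che}. The present model has a combination of features that these works do not cover. Time is discrete, the edges are observed and have memory, the kernels may be discontinuous, and the interaction is a ratio whose denominator is not bounded below.

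We now describe the model. Fix $\gamma\in(0,1)$. Agent $i\in[1:n]$ has opinion $Z^n_i(t)\in\R^d$, and $A^n(t)$ is a symmetric adjacency matrix with $A^n_{ii}(t)=1$. The opinions evolve by
\begin{align}
Z^n_i(t+1)&=(1-\gamma)Z^n_i(t)+\gamma L^n_i(t)+\xi_i(t),\label{eq:Z}\\
L^n_i(t)&=\frac1{d^n_i(t)}\sum_{j=1}^nA^n_{ij}(t)Z^n_j(t),\qquad d^n_i(t)=\sum_{j=1}^nA^n_{ij}(t).\label{eq:L}
\end{align}
The edges are governed by functions $B_0$ and $B$ with values in $[0,1]$. We realize them with i.i.d.\ uniform variables $U_{ij}(t)=U_{ji}(t)$ on $(0,1)$: for $i\ne j$,
\begin{equation}\label{eq:A}
\begin{aligned}
A^n_{ij}(0)&=\one\{U_{ij}(0)\le B_0(Z^n_i(0),Z^n_j(0))\},\\
A^n_{ij}(t+1)&=\one\{U_{ij}(t+1)\le B(A^n_{ij}(t),Z^n_i(t+1),Z^n_j(t+1))\}.
\end{aligned}
\end{equation}
The initial opinions, the noise and the uniform variables are independent of one another. The resulting process has the same law as the one in \cite{GSS}.

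\begin{example}[Bounded Confidence]\label{ex:bc}
Here $B_0(z,z')=B(a,z,z')=\one\{|z-z'|\le R\}$, which gives a noisy version of the model in \cite{HK}.
\end{example}

\begin{example}[Logistic Attractor Model]\label{ex:cl}
Here $\operatorname{logit}B(a,z,z')=c_1+c_2a-|z-z'|$ and $B_0=B(0,\cdot,\cdot)$. This is the single-type CLSNA model of \cite{Zhu}.
\end{example}

The contributions of the paper are the following.
\begin{itemize}
\item Theorem \ref{thm:qual} contains \cite[Theorem 2.8]{GSS}. It drops exchangeability and the continuity of $B$, and it gives total variation convergence of everything except the initial opinions. It needs no moments in Example \ref{ex:bc} and only first moments in Example \ref{ex:cl}.
\item Theorem \ref{thm:upper} bounds the total variation error for all $k\le n$, in both interaction regimes of \cite{GSS}. The finite range bound also covers sparse networks.
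\item Theorem \ref{thm:lower} gives a lower bound of order $k/n$. In both examples, with Gaussian data, the error is therefore of exact order $k/n$ (Corollary \ref{cor:sharp}).
\item Proposition \ref{prop:examples} shows that the rate $k/n$ is false under the hypotheses of \cite{GSS} alone, even for i.i.d.\ initial opinions. It also shows that the correction factor in Theorem \ref{thm:upper} is attained.
\item Proposition \ref{prop:general} is an inequality for arbitrary exchangeable arrays. Given a bounded global entropy, it reduces the $k/n$ rate to the case $k=1$, with no hierarchy and no reference to dynamics.
\end{itemize}

Section \ref{sec:results} states the assumptions and results. Section \ref{sec:general} proves the general inequality. The three theorems are proved in Sections \ref{sec:qual}, \ref{sec:upper} and \ref{sec:lower}, and Appendix \ref{sec:useful} collects some elementary lemmas.

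\subsection{Notation}

We write $[a:b]=\{a,\dots,b\}$ and $x[t]=(x(0),\dots,x(t))$. A path $x\in(\R^d)^{t+1}$ has norm $|x|=\sum_{s\le t}|x(s)|$. For measures, $P(F)=\int F\,dP$ and $\|P-Q\|=\sup_{|F|\le1}|P(F)-Q(F)|$. Relative entropy is $H(P|Q)$, and $\hel^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. We use the chain rule, joint convexity and the data processing inequality for $H$, together with
\[
\hel^2(P,Q)\le H(P|Q),\qquad \|P-Q\|^2\le2H(P|Q).
\]
Constants $C,c>0$ may change from line to line and never depend on $n$ or $k$. The notation $\asymp$ means that two such constants bound the ratio. Finally, $\K=\{B_0,\,B(0,\cdot,\cdot),\,B(1,\cdot,\cdot)\}$ is the set of the three kernels of the model.

\section{Assumptions and Convergence Rates for the Latent Particle System}\label{sec:results}

\subsection{Assumptions}

The first assumption is in force throughout.

\begin{assumption}[Noise and Kernels]\label{as:basic}
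The variables $\xi_i(t)$ are i.i.d.\ with a density $f$. Each $K\in\K$ is Borel and symmetric, and every point of $\R^d$ has a neighborhood $O$ with $\inf_{O\times O}K>0$.
\end{assumption}

The next two are used for the limit theorem. Let $\mu^n_0=\frac1n\sum_i\delta_{Z^n_i(0)}$.

\begin{assumption}[Initial Conditions]\label{as:init}
For some probability measure $\mu_0$, either
\begin{enumerate}[label=(\alph*),nosep]
\item the $Z^n_i(0)$ are i.i.d.\ with law $\mu_0$, or
\item $\mu^n_0\to\mu_0$ weakly in probability, and $B_0$ is continuous $\mu_0^{\otimes2}$-almost everywhere.
\end{enumerate}
\end{assumption}

\begin{assumption}[Range and Tails]\label{as:tails}
One of the following holds, with $c_0\in(0,1]$ and $R,\beta>0$.
\begin{enumerate}[nosep]
\item[(F)] Each $K\in\K$ vanishes when $|z-z'|>R$.
\item[(M)] There is a non-increasing $\psi:[0,\infty)\to[0,1]$ with $c_0\psi(|z-z'|)\le K(z,z')\le\psi(|z-z'|)$ for each $K\in\K$. Also $\E|\xi_1(0)|<\infty$ and $\lim_{M\to\infty}\limsup_n\E\mu^n_0((|\cdot|-M)_+)=0$.
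\item[(E)] Each $K\in\K$ satisfies $K(z,z')\ge c_0e^{-\beta|z-z'|}$. For some $\lambda>0$, $\E e^{\lambda|\xi_1(0)|}<\infty$ and $\limsup_n\E\mu^n_0(e^{\lambda|\cdot|})<\infty$.
\end{enumerate}
\end{assumption}

Assumptions 2.1--2.3 of \cite{GSS} imply Assumptions \ref{as:basic}--\ref{as:tails}, with (E) or (F). Case (M) allows any rate of decay, for instance Gaussian kernels. Its first moment condition is natural, since for $B_0\equiv1$ the limiting dynamics involve the mean of $\mu_0$. For rates we need a quantitative version of these hypotheses.

\begin{assumption}[Hypotheses for Rates]\label{as:rate}
The $Z^n_i(0)$ are i.i.d.\ with law $\mu_0$, and $f=e^{-V}$ with $V\in C^2$ and $\|\nabla^2V\|_{\rm op}\le K_V$. One of the following holds.
\begin{enumerate}[nosep]
\item[(F$'$)] There are $0<r\le R$ and $c_0,\rho\in(0,1]$ such that $B_0\le\rho$, $B(0,\cdot,\cdot)\le\rho$, and
\[c_0\rho\,\one\{|z-z'|\le r\}\le K(z,z')\le\one\{|z-z'|\le R\}\quad\text{for each }K\in\K.\]
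\item[(E$'$)] Each $K\in\K$ satisfies $K(z,z')\ge c_0e^{-\beta|z-z'|}$, and $\mu_0$ and $f$ have all exponential moments.
\end{enumerate}
\end{assumption}

Dense networks correspond to $\rho=1$ in (F$'$). Neither case requires any continuity of the kernels.

\subsection{The Limiting Model}

We recall the limit from \cite[Definition 2.5]{GSS}. It is built recursively from laws $\mu_s$ on $(\R^d)^{s+1}$. For paths $x,y$ and $s\ge1$, let
\[
B_s(x,y)=B_{s-1}(x,y)B(1,x(s),y(s))+(1-B_{s-1}(x,y))B(0,x(s),y(s)),
\]
where $B_{s-1}$ is evaluated on the paths up to time $s-1$. Given $\mu_s$, set
\begin{gather*}
D_s(x)=\int B_s(x,y)\mu_s(dy),\qquad L_s(x)=\frac1{D_s(x)}\int B_s(x,y)\,y(s)\,\mu_s(dy),\\
b_s(x)=(1-\gamma)x(s)+\gamma L_s(x).
\end{gather*}
Then $\mu_{s+1}$ is the law of $(X,b_s(X)+\xi)$, where $X\sim\mu_s$ and $\xi\sim f$ are independent. Where the formula for $L_s$ is undefined we put $L_s(x)=x(s)$.

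The value $B_s(x,y)$ lies between the smallest and the largest of the values $K(x(s),y(s))$, $K\in\K$. Assumption \ref{as:basic} therefore gives $D_s(x)>0$ whenever $x(s)$ is in the support of its marginal law, and so $\mu_s$-a.e.

The limiting sample consists of i.i.d.\ paths $Z^{(1)}[t],\dots,Z^{(k)}[t]$ with law $\mu_t$, and edges $A^{(ij)}[t]$ obtained from them by \eqref{eq:A} with independent uniform variables. Let $I_1,\dots,I_k$ be a uniform sample without replacement from $[1:n]$, independent of the system. Our object of study is
\[
\TV^n_k(t)=\Big\|\law\big(Z^n_{I_{1:k}}[t],A^n_{I_{1:k},I_{1:k}}[t]\big)-\law\big(Z^{(1:k)}[t],A^{(1:k,1:k)}[t]\big)\Big\|.
\]
It is non-decreasing in $k$ and $t$. Sampling with replacement differs only on an event of probability at most $k^2/(2n)$.

\subsection{Convergence Results}

\begin{theorem}[Limit of a Random Sample]\label{thm:qual}
Let Assumptions \ref{as:basic}--\ref{as:tails} hold, and fix $k$ and $t$. The integral defining $L_s$ converges absolutely $\mu_s$-a.e.\ for every $s$. The sample can be coupled with the limiting sample so that, as $n\to\infty$, $Z^n_{I_i}(0)-Z^{(i)}(0)\to0$ in probability for $i\le k$, and
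\[
\PP\Big(Z^n_{I_i}(s)=Z^{(i)}(s)\text{ for all }i\le k,\ 1\le s\le t,\text{ and }A^n_{I_{1:k},I_{1:k}}[t]=A^{(1:k,1:k)}[t]\Big)\to1.
\]
In particular the sample converges weakly. Under Assumption \ref{as:init}(a), $\TV^n_k(t)\to0$.
\end{theorem}

To guess the rate, note that an agent with history $x$ has about $nD_s(x)$ neighbors. The error in its local average should have mean and variance of order $1\wedge(nD_s(x))^{-1}$, and smooth noise only feels these two moments. This suggests the quantities
\[
\kappa_{n,s}=\int\Big(n\wedge\frac1{D_s}\Big)d\mu_s\in[1,n],\qquad \kappa_n(t)=\max_{0\le s<t}\kappa_{n,s}.
\]

\begin{theorem}[Upper Bound]\label{thm:upper}
Let Assumptions \ref{as:basic} and \ref{as:rate} hold, and fix $t\ge1$. Then
\[
\TV^n_k(t)\le C\,\kappa_n(t)\,\frac kn\qquad\text{for all }1\le k\le n.
\]
Under {\rm(E$'$)}, $\sup_n\kappa_n(t)<\infty$. Under {\rm(F$'$)}, $C$ depends only on $t,d,r,R,c_0$ and $K_V$, and so not on $\mu_0$ or $\rho$.
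\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let Assumptions \ref{as:basic} and \ref{as:rate} hold. Suppose that $\mu_0$ has no atoms and $\E|\xi_1(0)|^2<\infty$. There are $c>0$ and $n_0$ such that
\[
\TV^n_k(t)\ge c\,\frac kn\qquad\text{for all }n\ge n_0,\ 1\le k\le n,\ t\ge1.
\]
\end{theorem}

\begin{corollary}[Exact Order]\label{cor:sharp}
Let Assumptions \ref{as:basic} and \ref{as:rate} hold, and fix $t\ge1$. Suppose either that {\rm(E$'$)} holds and $\mu_0$ has no atoms, or that {\rm(F$'$)} holds and $\mu_0$ and $f$ are non-degenerate centered isotropic Gaussians. Then $\TV^n_k(t)\asymp k/n$, uniformly in $1\le k\le n$ and large $n$. In particular, $\TV^n_{k_n}(t)\to0$ if and only if $k_n=o(n)$.

In the second case, $\TV^n_k(t)\le Ck/(n\rho)$ with $C$ independent of $\rho$.
\end{corollary}

The last bound allows kernels that depend on $n$. The mean-field model with the same kernels then approximates any fixed sample as soon as $n\rho\to\infty$.

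One might hope for the rate $k/n$ under the hypotheses of \cite{GSS} with i.i.d.\ initial opinions. Parts (a) and (c) of the next result are counterexamples, one in each regime.

\begin{proposition}[Slower Rates]\label{prop:examples}
Let $d=1$ and let $n$ be large. In {\rm(a)} and {\rm(b)}, take Example \ref{ex:bc} with $R=1$, standard Gaussian noise, and i.i.d.\ initial opinions with law $\mu_0=\sum_{j\ge1}p_j\,\mathrm{Unif}[3j,3j+1]$.
\begin{enumerate}[label=(\alph*),nosep]
\item For any weights $(p_j)$, $\TV^n_1(1)\asymp\kappa_n(1)/n$. If $p_j\propto e^{-j^2}$, this is of order $\sqrt{\log n}/n$.
\item If $p_j\propto j^{-a}$ with $a>1$, then $\kappa_n(1)\asymp n^{1/a}$ and $\TV^n_k(1)\asymp1\wedge(\kappa_n(1)k/n)$ for all $k\le n$.
\item If $B_0\equiv B\equiv1$, the initial opinions are i.i.d.\ standard Gaussians, and the noise is uniform on $[-1,1]$, then $\TV^n_1(1)\ge cn^{-1/2}$.
\end{enumerate}
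\end{proposition}

\begin{remark}[Scope]
The constant in Theorem \ref{thm:upper} must depend on $t$. Take $B_0\equiv B\equiv1$ and standard Gaussian data. The population mean is then a random walk, while the limiting opinion has bounded variance, so $\TV^n_1(t)\to2$ as $t\to\infty$. When $\kappa_n(t)$ is unbounded, we show that the upper bound is attained in examples, but we do not claim this for every model. We prove no rate under (M) alone, and we do not treat the multi-type model of \cite{GS}.
\end{remark}

\section{From Global Entropy to Local Chaos}\label{sec:general}

This section does not involve the dynamics. Let $(X_i)_{i\le n}$ and $(U_{ij})_{i\ne j\le n}$, with $U_{ij}=U_{ji}$, take values in Polish spaces. Assume that the array is \emph{jointly exchangeable}, meaning that its law is invariant under relabeling of $[1:n]$. Let $\G_m$ be the $\sigma$-algebra generated by the subarray indexed by $[1:m]$, and let $P_m$ be the law of that subarray. For probability measures $\mu$ and $\nu$, put
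\[
Q_m=\mu^{\otimes m}\otimes\nu^{\otimes\binom m2},\qquad H=H(P_n|Q_n),
\]
and assume $H<\infty$. Exchangeable vectors are the case of constant $U_{ij}$.

\begin{proposition}[Global-to-Local Inequality]\label{prop:general}
For all $1\le k\le n$,
\[
\|P_k-Q_k\|\le k\,\|P_1-\mu\|+\frac kn\big(6\sqrt H+10H\big).
\]
\end{proposition}

The first step is a finite de Finetti theorem. Its proof conditions on a block of agents and averages over the size of the block. This device comes from Berta, Gavalakis and Kontoyiannis \cite{BGK}, who trace it to Brand\~ao and Harrow \cite{BH}. We apply it to entropies relative to $Q_m$, and we include the edge variables. Let
\[
h_m=H(P_{m+1}|Q_{m+1})-H(P_m|Q_m),\qquad 0\le m<n,
\]
with $H(P_0|Q_0)=0$.

\begin{lemma}\label{lem:definetti}
\begin{enumerate}[label=(\alph*),nosep]
\item $h_m=H(P_{m+1}|P_m\otimes\mu\otimes\nu^{\otimes m})$, and $h_m\le2H/n$ for $m\le n/2$.
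\item If $k\le n/4$, there is $m<n/2$ such that $\theta=\law(X_{m+1}|\G_m)$ satisfies
\[
\E\theta=P_1,\qquad\E H(\theta|\mu)\le\frac{2H}n,\qquad H\Big(P_k\,\Big|\,\E[\theta^{\otimes k}]\otimes\nu^{\otimes\binom k2}\Big)\le\frac{12k^2H}{n^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $j>m$ let $Y^m_j=(X_j,U_{j1},\dots,U_{jm})$, and let $\nu_m=\mu\otimes\nu^{\otimes m}$. By exchangeability, $\Theta_m=\law(Y^m_j|\G_m)$ does not depend on $j$. The chain rule gives $h_m=\E H(\Theta_m|\nu_m)$, which is the identity in (a).

Taking $j=m+2$, we see that $\Theta_m$ is the conditional expectation given $\G_m$ of a marginal of $\Theta_{m+1}$. Convexity and data processing then give $h_m\le h_{m+1}$. Since the $h_m$ are non-negative and sum to $H$,
\begin{equation}\label{eq:hm}
h_m\le H/(n-m).
\end{equation}
This proves (a).

For (b), let $\Xi_m$ be the conditional law given $\G_m$ of $(Y^m_{m+1},\dots,Y^m_{m+k})$ and $(U_{ij})_{m<i<j\le m+k}$. Its $k$ marginals in the $Y$ variables all equal $\Theta_m$. By the chain rule,
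\[
\sum_{j=0}^{k-1}h_{m+j}=\E H\Big(\Xi_m\Big|\nu_m^{\otimes k}\otimes\nu^{\otimes\binom k2}\Big)=\delta_m+kh_m,\qquad
\delta_m:=\E H\Big(\Xi_m\Big|\Theta_m^{\otimes k}\otimes\nu^{\otimes\binom k2}\Big).
\]
Hence $\delta_m\le k(h_{m+k-1}-h_m)$. Let $\ell=\lfloor n/2\rfloor\ge n/3$. Telescoping and \eqref{eq:hm} give
\[
\sum_{m=0}^{\ell-1}\delta_m\le k\sum_{j=0}^{k-2}h_{\ell+j}\le\frac{4k^2H}n.
\]
So $\delta_m\le12k^2H/n^2$ for some $m<\ell$. Discard the edge variables that meet $[1:m]$ and average over $\G_m$. By data processing and convexity, this yields the third claim. The second follows from $\E H(\theta|\mu)\le h_m$, and the first is immediate.
\end{proof}

The second step shows that the part of $\theta^{\otimes k}-\mu^{\otimes k}$ that is not linear in $\theta-\mu$ is quadratically small.

\begin{lemma}\label{lem:product}
Let $\theta=g\mu$ be a probability measure and let $\ep=\hel^2(\theta,\mu)$. Then
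\[
\Big\|\prod_{i=1}^kg(x_i)-1-\sum_{i=1}^k(g(x_i)-1)\Big\|_{L^1(\mu^{\otimes k})}\le5k\ep.
\]
\end{lemma}

\begin{proof}
Put $r_i=\sqrt{g(x_i)}-1$ and $F_j=\prod_{i\le j}(1+r_i)$. Under $\mu^{\otimes k}$ the $r_i$ are independent, with mean $-\ep/2$ and second moment $\ep$. Also $\|F_j-1\|_2^2=2-2(1-\ep/2)^j\le2\wedge j\ep$. The function to be estimated equals
\[
(F_k-1)^2-\sum_jr_j^2+2\sum_j(F_{j-1}-1)\Big(r_j+\frac\ep2\Big)-\ep\sum_j(F_{j-1}-1).
\]
The first two terms each have $L^1$ norm at most $k\ep$. The third is a sum of martingale differences, so its $L^2$ norm is at most $2(\sum_j(j-1)\ep^2)^{1/2}\le\sqrt2k\ep$. The fourth has $L^2$ norm at most $\sqrt2k\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
If $k>n/4$, then $\|P_k-Q_k\|\le\sqrt{2H}\le6\sqrt H\,k/n$. Otherwise take $\theta$ from Lemma \ref{lem:definetti}(b). By Pinsker's inequality, $P_k$ is within $\sqrt{24H}\,k/n$ of $\E[\theta^{\otimes k}]\otimes\nu^{\otimes\binom k2}$. Now average Lemma \ref{lem:product} over $\theta$. Since $\E\theta=P_1$, the linear part averages to a function of $L^1$ norm at most $k\|P_1-\mu\|$. Thus
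\[
\|\E[\theta^{\otimes k}]-\mu^{\otimes k}\|\le k\|P_1-\mu\|+5k\,\E\hel^2(\theta,\mu)\le k\|P_1-\mu\|+\frac{10kH}n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:qual}}\label{sec:qual}

Let $I,J$ be independent uniform indices in $[1:n]$, independent of everything else. We omit the superscript $n$. Call a sequence $Y_n$ \emph{asymptotically uniformly integrable} (a.u.i.) if $\lim_{M\to\infty}\limsup_n\E(|Y_n|-M)_+=0$. This property is preserved by sums and by domination.

\subsection{Uniform Integrability}

\begin{lemma}\label{lem:ui}
For every $s$, the sequence $A_{IJ}(s)|Z_J(s)-Z_I(s)|$ is a.u.i.
\end{lemma}

\begin{proof}
Under (F) it is bounded by $R$. In the other cases we show by induction that $Z_I(s)$ is a.u.i. Let $\E'$ denote expectation given $Z[s]$ and $A[s-1]$, drop $s$ from the notation, and put $p_{ij}=\E'A_{ij}$. By Lemma \ref{lem:inverse},
\begin{equation}\label{eq:inv}
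\E'\frac{A_{ij}}{d_i}\le\frac{2p_{ij}}{\sum_lp_{il}}.
\end{equation}

Under (M), write $\psi_{ij}=\psi(|Z_j-Z_i|)$. Convexity and \eqref{eq:inv} give
\[
\E'(|L_i-Z_i|-M)_+\le\frac2{c_0}\,\frac{\sum_j\psi_{ij}(|Z_j-Z_i|-M)_+}{\sum_j\psi_{ij}}\le\frac2{c_0n}\sum_j(|Z_j-Z_i|-M)_+.
\]
The last step is Chebyshev's sum inequality: the weights decrease with $|Z_j-Z_i|$, while the terms increase. So if $Z_I(s)$ is a.u.i., then so are $L_I(s)-Z_I(s)$ and $Z_I(s+1)$.

Under (E), suppose that $\limsup_n\E e^{\lambda|Z_I(s)|}<\infty$, with $\lambda$ no larger than the constant in (E). Put $\bar w=\frac1n\sum_je^{\lambda|Z_j|}$. Jensen's inequality gives
\[
e^{\lambda|L_i|}\le\frac{n\bar w}{d_i},\qquad\sum_lp_{il}\ge c_0n\,e^{-\beta|Z_i|}\,\bar w^{-\beta/\lambda}.
\]
By \eqref{eq:inv} with $j=i$, $\E'e^{\lambda|L_i|}\le Ce^{\beta|Z_i|}\bar w^{1+\beta/\lambda}$. Take $\ep=\lambda/(2\lambda+2\beta)$. The Jensen and Cauchy--Schwarz inequalities give
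\[
\E e^{\ep\lambda|L_I|}\le C\big(\E e^{\lambda|Z_I|}\big)^{1/2}(\E\bar w)^{1/2}.
\]
Hence $\limsup_n\E e^{\ep\lambda|Z_I(s+1)|}<\infty$.
\end{proof}

\subsection{The Coupling}

We construct $n$ mean-field agents $(\bar Z,\bar A)$ alongside the system. Under Assumption \ref{as:init}(a), take $\bar Z(0)=Z(0)$. Under (b), take $\bar Z_i(0)$ i.i.d.\ with law $\mu_0$, and relabel the initial opinions $Z_i(0)$ so as to minimize $\frac1n\sum_i(1\wedge|Z_i(0)-\bar Z_i(0)|)$. Relabeling changes neither the assumptions nor the law of a random sample. The minimum is a Wasserstein distance, for a bounded metric, between two empirical measures that converge to $\mu_0$. It therefore tends to $0$ in probability.

Both systems use the same variables $U_{ij}(s)$. Given the past, draw the pairs $(Z_i(s+1),\bar Z_i(s+1))$ independently over $i$, from a maximal coupling of the densities
\[
f\big(\cdot-(1-\gamma)Z_i(s)-\gamma L_i(s)\big)\quad\text{and}\quad f\big(\cdot-b_s(\bar Z_i[s])\big).
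\]
Each system then has the correct law. We prove by induction that
\begin{equation}\label{eq:ind}
Z_I(s)-\bar Z_I(s)\to0\text{ in probability},\qquad\PP(A_{IJ}(s)\ne\bar A_{IJ}(s))\to0.
\end{equation}
For $s=0$ this is trivial under (a). Under (b) it follows from the a.e.\ continuity of $B_0$, because $(\bar Z_I(0),\bar Z_J(0))$ has law $\mu_0^{\otimes2}$ given $I\ne J$.

Assume \eqref{eq:ind}. Let $Y_{ij}=A_{ij}(s)(Z_j(s)-Z_i(s),1)\in\R^{d+1}$, and define $\bar Y_{ij}$ in the same way. Then $Y_{IJ}-\bar Y_{IJ}\to0$ in probability. Given $I\ne J$, the law of $\bar Y_{IJ}$ is that of $\bar Y_{12}$, which does not depend on $n$. Lemma \ref{lem:ui} and Fatou's lemma give $\E|\bar Y_{12}|<\infty$, so the integral defining $L_s$ converges $\mu_s$-a.e. It also follows that $\E|Y_{IJ}-\bar Y_{IJ}|\to0$.

Given $\bar Z_i[s]$, the $\bar Y_{ij}$ with $j\ne i$ are i.i.d. By the law of large numbers,
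\[
\frac1n\sum_jY_{Ij}-D_s(\bar Z_I[s])\big(L_s(\bar Z_I[s])-\bar Z_I(s),\,1\big)\to0\quad\text{in probability}.
\]
The path $\bar Z_I[s]$ has law $\mu_s$ for every $n$, and $D_s>0$ $\mu_s$-a.e. We may therefore divide by the last coordinate, and we obtain $L_I(s)-L_s(\bar Z_I[s])\to0$ in probability. Since translation is continuous in $L^1(\R^d)$,
\begin{equation}\label{eq:exact}
\PP(Z_I(s+1)\ne\bar Z_I(s+1))\to0.
\end{equation}
An edge agrees in the two systems at time $s+1$ if it agreed at time $s$ and both of its endpoints agree at time $s+1$. This proves \eqref{eq:ind} at time $s+1$. The theorem follows from \eqref{eq:ind}, \eqref{eq:exact} and a union bound over the sample. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We may assume $n\ge12$. For each $s$, the array $X_i=Z^n_i[s]$, $U_{ij}=U_{ij}[s]$ is jointly exchangeable. We apply the notation of Section \ref{sec:general} to it, with $\mu=\mu_s$ and with $\nu$ uniform on $(0,1)^{s+1}$. Write $H_s$ for its entropy $H$, and set
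\[
e_s(\lambda)=\int e^{\lambda|x|}\,|P_1-\mu_s|(dx),\qquad\Delta_i=L^n_i(s)-L_s(X_i),\qquad\ep_s=\frac{\kappa_{n,s}+H_s}n.
\]
By \eqref{eq:A}, the edge paths are fixed functions of the array, and the same functions map $Q_k$ to the limiting sample. Proposition \ref{prop:general} therefore gives
\begin{equation}\label{eq:reduce}
\TV^n_k(t)\le k\,e_t(0)+\frac kn\big(6\sqrt{H_t}+10H_t\big).
\end{equation}

\subsection{A Related Result}

\begin{proposition}[Error in the Local Average]\label{prop:local}
Suppose that $H_s<\infty$. Let $\lambda=0$ under {\rm(F$'$)}, and let $\lambda\ge0$ be arbitrary under {\rm(E$'$)}. There are $C$ and $\lambda'$, with $\lambda'=0$ under {\rm(F$'$)}, such that
\begin{align}
\E\big[e^{\lambda(|X_1|+|\Delta_1|)}|\Delta_1|^2\big]&\le C\ep_s,\label{eq:var}\\
\big|\E[u(X_1)\cdot\Delta_1]\big|&\le C\big(e_s(\lambda')+\ep_s\big)\label{eq:bias}
\end{align}
for every measurable $\R^d$-valued $u$ with $|u(x)|\le e^{\lambda|x|}$. Under {\rm(F$'$)}, $C$ depends only on $s,d,r,R,c_0$.
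\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:upper} given Proposition \ref{prop:local}]
We have $H_0=0$ and $e_0\equiv0$. Given the array at time $s$, the new opinions are independent with densities $f(\cdot-b_s(X_i)-\gamma\Delta_i)$, and the new edge variables are independent uniforms. Under the reference measure the same holds with $\Delta_i=0$. The chain rule, Lemma \ref{lem:noise} and \eqref{eq:var} give
\begin{equation}\label{eq:Hrec}
H_{s+1}\le H_s+\tfrac12K_Vn\,\E|\Delta_1|^2\le C(H_s+\kappa_{n,s}).
\end{equation}

Next let $|\varphi(x,z)|\le e^{\lambda(|x|+|z|)}$, and put $F(x,h)=\int\varphi(x,b_s(x)+y)f(y-h)\,dy$. Then
\[
\E\varphi(Z^n_1[s+1])=\E F(X_1,\gamma\Delta_1),\qquad\mu_{s+1}(\varphi)=\mu_s(F(\cdot,0)).
\]
Under (E$'$) we have $|b_s(x)|\le C(1+|x|)$, by Lemma \ref{lem:apriori} below. So in both cases Lemma \ref{lem:noise} gives
\[
|F(x,h)-F(x,0)-h\cdot u(x)|\le Ce^{\lambda_1(|x|+|h|)}|h|^2,\qquad|F(x,0)|+|u(x)|\le Ce^{\lambda_1|x|},
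\]
where $u(x)=-\int\varphi(x,b_s(x)+y)\nabla f(y)\,dy$ and $\lambda_1=C\lambda$. Apply Proposition \ref{prop:local} and take the supremum over $\varphi$. We obtain
\begin{equation}\label{eq:erec}
e_{s+1}(\lambda)\le C\big(e_s(\lambda_2)+\ep_s\big)
\end{equation}
for some $\lambda_2$, which is $0$ under (F$'$).

Induction on \eqref{eq:Hrec} and \eqref{eq:erec} yields $H_t\le C\kappa_n(t)$ and $e_t(0)\le C\kappa_n(t)/n$. Since $\kappa_n(t)\ge1$, the bound follows from \eqref{eq:reduce}. The boundedness of $\kappa_n(t)$ under (E$'$) follows from Lemma \ref{lem:apriori}(a).
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Fix $s$, and drop it from $\mu_s,D_s,L_s,H_s$ and $\ep_s$. Since $H<\infty$, we have $P_1\ll\mu$, and so $D(X_1)>0$ a.s. By \eqref{eq:A}, $A^n_{ij}(s)=\alpha(X_i,X_j,U_{ij})$ for a function $\alpha$ with $\int\alpha(x,y,\omega)\nu(d\omega)=B_s(x,y)$. Define
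\[
\phi(x,y,\omega)=\frac{\alpha(x,y,\omega)}{D(x)}\big(y(s)-L(x),\,1\big)-(0,1)\in\R^d\times\R.
\]
For $\mu$-a.e.\ $x$, this function has mean zero under $\mu(dy)\nu(d\omega)$. Let
\[
\Phi=(G,\Gamma)=\frac1{n-1}\sum_{j=2}^n\phi(X_1,X_j,U_{1j}).
\]
Then $d^n_1(s)-1=(n-1)D(X_1)(1+\Gamma)$, and \eqref{eq:L} can be rewritten as
\begin{equation}\label{eq:id}
(1+\Gamma)\Delta_1=G+\frac{Z^n_1(s)-L^n_1(s)}{(n-1)D(X_1)}.
\end{equation}
In both cases the linear part of $\E[u(X_1)\cdot\Delta_1]$ will be $(P_1-\mu)(v)$, where
\begin{equation}\label{eq:v}
v(y)=\int\frac{B_s(x,y)}{D(x)}\,u(x)\cdot(y(s)-L(x))\,\mu(dx),\qquad\mu(v)=0.
\end{equation}

\subsubsection{Finite Range Interactions}

Assume (F$'$). Then $|Z^n_1(s)-L^n_1(s)|\le R$ and $|L(x)-x(s)|\le R$, so $|\Delta_1|\le2R$.

\medskip\noindent\textbf{Step 1: the total influence of one agent is bounded.} We claim that
\begin{equation}\label{eq:schur}
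\Lambda:=\sup_y\int\frac{B_s(x,y)}{D(x)}\mu(dx)\le C.
\end{equation}
This is a covering argument of a kind familiar from kernel regression \cite{DW} and flocking \cite{KMT}. The recursion for $B_s$ gives $B_s\le(s+1)\rho$. Split the ball of radius $R$ about $y(s)$ into $C(d,R/r)$ Borel sets $S$ of diameter at most $r$. If $x(s)\in S$, then $D(x)\ge c_0\rho\,\mu\{x':x'(s)\in S\}$. So each set contributes at most $(s+1)/c_0$ to the integral, which proves \eqref{eq:schur}. In particular $|v|\le2R\Lambda$.

\medskip\noindent\textbf{Step 2: linearization.} Split $[2:n]$ into two blocks with sizes in $[n/4,n/2]$. Let $\Phi^1,\Phi^2$ be the averages of $\phi(X_1,X_j,U_{1j})$ over the blocks, so that $\Phi=a_1\Phi^1+a_2\Phi^2$ is a convex combination. For $y=(y',y'')\in\R^d\times\R$, let $\tau(y)=y'\,\one\{|y|\le1\}$. Let $\eta=1\wedge(nD(X_1))^{-1}$. Then
\begin{equation}\label{eq:lin}
|\Delta_1|^2+\big|\Delta_1-a_1\tau(\Phi^1)-a_2\tau(\Phi^2)\big|\le C\big(1\wedge|\Phi^1|^2+1\wedge|\Phi^2|^2+\eta\big).
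\end{equation}
Indeed, the left side is bounded, so \eqref{eq:lin} is trivial if $nD(X_1)<1$ or if some $|\Phi^l|>1/2$. Otherwise $a_1\tau(\Phi^1)+a_2\tau(\Phi^2)=G$, and \eqref{eq:id} gives $|\Delta_1|\le2|G|+4R\eta$ and $|\Delta_1-G|\le2|\Phi|^2+4R\eta$.

By Lemma \ref{lem:hell}(b) and $H(P_1|\mu)=h_0\le2H/n$, we have $\E\eta\le C\ep$. By exchangeability, $(X_1,\Phi^l)$ has the law of $(X_{m+1},\Phi^*)$, where $m$ is the size of the block and
\[
\Phi^*=(G^*,\Gamma^*)=\frac1m\sum_{j\le m}\phi(X_{m+1},X_j,U_{m+1,j}).
\]
It thus suffices to prove
\begin{equation}\label{eq:goal}
\E\big[1\wedge|\Phi^*|^2\big]\le C\ep,\qquad\big|\E[u(X_{m+1})\cdot\tau(\Phi^*)]\big|\le C(e_s(0)+\ep).
\end{equation}

\medskip\noindent\textbf{Step 3: making the last agent independent.} Let $\widetilde\E$ denote expectation under $\widetilde P=P_m\otimes\mu\otimes\nu^{\otimes m}$. Lemma \ref{lem:definetti}(a) gives $\hel^2(P_{m+1},\widetilde P)\le2H/n$. Put $q(y)=|y|\wedge|y|^2$. Each of $1\wedge|\Phi^*|^2$, $|\tau(\Phi^*)|^2$ and $|\tau(\Phi^*)-G^*|$ is at most $q(\Phi^*)$. Moreover,
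\[
\widetilde\E[u(X_{m+1})\cdot G^*]=P_1(v)=(P_1-\mu)(v).
\]
By Lemma \ref{lem:hell}(b), both bounds in \eqref{eq:goal} therefore follow from
\begin{equation}\label{eq:q}
\widetilde\E\,q(\Phi^*)\le C\ep.
\end{equation}

\medskip\noindent\textbf{Step 4: proof of \eqref{eq:q}.} Let $g_j\mu$ be the conditional law of $X_j$ given $X_1,\dots,X_{j-1}$. The chain rule gives $\sum_{j\le m}\E\hel^2(g_j\mu,\mu)\le H$. Define
\[
\chi(x)=\sum_{j\le m}\int B_s(x,y)\Big(\sqrt{g_j(y)}-1\Big)^2\mu(dy).
\]
By \eqref{eq:schur},
\begin{equation}\label{eq:chi}
\int\frac{\E\chi(x)}{D(x)}\,\mu(dx)\le\Lambda H.
\end{equation}

Work under $\widetilde P$ and condition on $X_{m+1}=x$. This does not change the law of the other variables. Put $N=mD(x)$ and
\[
Y_j=\alpha(x,X_j,U_{m+1,j})\,(X_j(s)-L(x),\,1).
\]
Then $|Y_j|\le(2R+1)\alpha(x,X_j,U_{m+1,j})$ and $N\Phi^*=\sum_j(Y_j-(0,D(x)))$. Write this sum as $S+T$, where $S$ is the martingale part and $T$ is the predictable part, for the filtration that reveals the pairs $(X_j,U_{m+1,j})$ in order.

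From $|g-1|\le2|\sqrt g-1|+(\sqrt g-1)^2$ and the Cauchy--Schwarz inequality,
\[
|T|\le C\sum_j\int B_s(x,y)|g_j(y)-1|\,\mu(dy)\le C\Big(\sqrt{N\chi(x)}+\chi(x)\Big).
\]
Since $q(y+y')\le4q(y)+4q(y')$, it follows that $q(T/N)\le C\chi(x)/N$. From $g\le2+2(\sqrt g-1)^2$ we get
\[
\widetilde\E|S|+\widetilde\E|S|^2\le C\sum_j\E\int B_s(x,y)g_j(y)\,\mu(dy)\le C\big(N+\E\chi(x)\big).
\]
Consequently
\[
\widetilde\E\big[q(\Phi^*)\,\big|\,X_{m+1}=x\big]\le C\Big(1\wedge\frac1N+\frac{\E\chi(x)}N\Big).
\]
Integrate over $x$, and use $m\ge n/4$ and \eqref{eq:chi}. This proves \eqref{eq:q}. \qed

\subsubsection{Interactions with at Most Exponential Decay}

Assume (E$'$). A \emph{weight} is a function $w(x)=Ce^{\lambda|x|}$ with $C\ge1$ and $\lambda\ge0$; weights may change from line to line. An event is \emph{negligible} if its probability is $O(n^{-p})$ for every $p$. The variables
\[
\zeta_i=1+|Z^n_i(0)|+\sum_{s'\le s}|\xi_i(s')|
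\]
are i.i.d.\ with all exponential moments. By \eqref{eq:Z} and \eqref{eq:L}, all opinions and local averages up to time $s$ are bounded by $C\max_i\zeta_i$. Since $\E e^{\lambda\max_i\zeta_i}\le Cn$, the Cauchy--Schwarz inequality shows that a variable bounded by $Ce^{C\max_i\zeta_i}$ has expectation $O(1/n)$ on a negligible event. We use this below to discard such events.

\begin{lemma}\label{lem:apriori}
\begin{enumerate}[label=(\alph*),nosep]
\item The measure $\mu$ has all exponential moments, $1/D(x)\le Ce^{\beta|x(s)|}$, and $|L(x)|\le C(1+|x(s)|)$.
\item Outside a negligible event, $|X_i|\le C\zeta_i$ and $|L^n_i(s)|\le C(1+|Z^n_i(s)|)$ for all $i$.
\item For each weight $w$ there is $C$ such that $\bar w=\frac1n\sum_iw(X_i)$ satisfies $\E(\bar w-C)_+^2\le C/n$. In particular $P_1(w)$ is bounded in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The lower bound on the kernels gives the bound on $1/D$. If $\mu$ has all exponential moments, Jensen's inequality gives $e^{|L(x)|}\le D(x)^{-1}\int e^{|y(s)|}\mu(dy)$, and hence the bound on $L$. Then $\mu_{s+1}$ has all exponential moments, and (a) follows by induction.

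(b) For fixed $\lambda,\delta>0$, the events
\[
\Big\{\tfrac1n\textstyle\sum_ie^{\lambda\zeta_i}>\E e^{\lambda\zeta_1}+1\Big\}\quad\text{and}\quad\big\{\max_i\zeta_i>\delta\log n\big\}
\]
are negligible, by the Marcinkiewicz--Zygmund and Markov inequalities. Suppose that the first bound in (b) holds at time $s$, as it does for $s=0$. Outside a negligible event determined by $Z^n(s)$, we then have $\frac1n\sum_je^{|Z^n_j(s)|}\le C$ and $\max_je^{\beta|Z^n_j(s)|}\le\sqrt n$.

In that case, given $Z^n[s]$ and $A^n[s-1]$, the degree $d^n_i(s)$ is a sum of independent Bernoulli variables with mean at least $2cne^{-\beta|Z^n_i(s)|}\ge2c\sqrt n$. By Chernoff's bound, $d^n_i(s)\ge cne^{-\beta|Z^n_i(s)|}$ for all $i$ outside a negligible event. Jensen's inequality now gives $e^{|L^n_i(s)|}\le Cn/d^n_i(s)\le Ce^{\beta|Z^n_i(s)|}$. This is the second bound at time $s$, and it implies the first at time $s+1$.

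(c) By (b), $\bar w\le C$ outside a negligible event.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\Psi$ be a real function of the subarray indexed by $[1:3]$, with $|\Psi|\le w(X_1)w(X_2)w(X_3)$. Let $\Psi_i(x)$ be its conditional expectation under $Q_3$ given $X_i=x$. Then
\[
\Big|P_3(\Psi)-Q_3(\Psi)-\sum_{i=1}^3(P_1-\mu)(\Psi_i)\Big|\le C\,\frac{1+H}n,
\]
where $C$ depends on $\Psi$ only through $w$.
\end{lemma}

\begin{proof}
Take $m$ and $\theta$ from Lemma \ref{lem:definetti}(b) with $k=3$, and let $P'=\E[\theta^{\otimes3}]\otimes\nu^{\otimes3}$. Under both $P_3$ and $P'$, each $X_i$ has law $P_1$. So $\Psi^2$ has bounded expectation under both, by Lemma \ref{lem:apriori}(c). Lemma \ref{lem:hell}(a) gives $|P_3(\Psi)-P'(\Psi)|\le C\sqrt H/n$.

Now expand $\theta^{\otimes3}=(\mu+(\theta-\mu))^{\otimes3}$ in $P'(\Psi)$. Since $\E\theta=P_1$, the terms of degree zero and one are those in the statement. By Lemma \ref{lem:hell}(a), the remaining terms are at most
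\begin{equation}\label{eq:rem}
C\,\E\Big[\hel^2(\theta,\mu)\,\big((\theta+\mu)(w^2)\big)^2\Big].
\end{equation}
By exchangeability and $m<n/2$,
\[
\theta(w^2)=\E\Big[\frac1{n-m}\sum_{j>m}w(X_j)^2\Big|\G_m\Big]\le2\,\E\Big[\frac1n\sum_{j\le n}w(X_j)^2\Big|\G_m\Big].
\]
Lemma \ref{lem:apriori}(c) thus gives $\E(\theta(w^2)-C)_+^2\le C/n$. Since $\hel^2\le2$ and $\E\hel^2(\theta,\mu)\le2H/n$, the quantity \eqref{eq:rem} is at most $C(1+H)/n$.
\end{proof}

We can now finish the proof of Proposition \ref{prop:local}. Write $\phi_{1j}=\phi(X_1,X_j,U_{1j})$. Lemma \ref{lem:apriori}(a) gives $|\phi_{1j}|\le w(X_1)w(X_j)$. For any weight $w$, the function $\Psi=w(X_1)\phi_{12}\cdot\phi_{13}$ has $Q_3(\Psi)=0$ and $\Psi_1=\Psi_2=\Psi_3=0$, because $\phi$ is centered. By Lemma \ref{lem:three},
\begin{equation}\label{eq:Phi}
\E\big[w(X_1)|\Phi|^2\big]=\frac{\E[w(X_1)|\phi_{12}|^2]}{n-1}+\frac{n-2}{n-1}P_3(\Psi)\le C\ep.
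\end{equation}
Next let $\Psi$ be the inner product of $u(X_1)$ with the $\R^d$ component of $\phi_{12}$. Then $Q_3(\Psi)=0$, $\Psi_1=\Psi_3=0$, and $\Psi_2=v$ from \eqref{eq:v}. Since $|v(y)|\le Ce^{|y|}$,
\begin{equation}\label{eq:G}
\big|\E[u(X_1)\cdot G]\big|\le C(e_s(1)+\ep).
\end{equation}

Outside a negligible event, Lemma \ref{lem:apriori} gives $|\Delta_1|+|Z^n_1(s)-L^n_1(s)|\le C(1+|X_1|)$. There $e^{\lambda(|X_1|+|\Delta_1|)}\le w(X_1)$ for some weight. Moving $\Gamma\Delta_1$ to the right side of \eqref{eq:id}, we obtain first $|\Delta_1|\le w(X_1)(|\Phi|+1/n)$, and then
\[
|\Delta_1-G|\le w(X_1)\big(|\Phi|^2+1/n\big).
\]
Together with \eqref{eq:Phi} and \eqref{eq:G}, these bounds prove \eqref{eq:var} and \eqref{eq:bias}. \qed

\section{Proof of Theorem \ref{thm:lower}, Corollary \ref{cor:sharp} and Proposition \ref{prop:examples}}\label{sec:lower}

The lower bounds use only the first time step. We keep the notation of Section \ref{sec:upper} with $s=0$, so the $X_i=Z^n_i(0)$ are i.i.d. Let $\hat f$ be the characteristic function of the noise.

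\begin{lemma}\label{lem:test}
Let $\omega_1,\dots,\omega_k$ be $\R^d$-valued measurable functions of $X_1,\dots,X_k$ with $\prod_j|\hat f(\omega_j)|\ge1/2$. Then
\[
\TV^n_k(1)\ge\tfrac12\,\E\Big[1-\cos\Big(\gamma\sum_{j\le k}\omega_j\cdot\Delta_j\Big)\Big].
\]
\end{lemma}

\begin{proof}
The residual $Z_j(1)-b_0(Z_j(0))$ is a function of the sample. It equals $\xi_j(0)+\gamma\Delta_j$ in the $n$-agent system, and $\xi_j(0)$ in the limit. Consider the statistic
\[
\prod_{j\le k}\frac{\exp\big(\mathrm i\,\omega_j\cdot(Z_j(1)-b_0(Z_j(0)))\big)}{\hat f(\omega_j)},
\]
whose modulus is at most $2$. Integrating out the noise shows that its mean is $\E\exp(\mathrm i\gamma\sum_j\omega_j\cdot\Delta_j)$ in the system, and $1$ in the limit. Now take real parts.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Since $\mu_0$ has no atoms and $D>0$ a.e., the function $B_0(x,y)(y-L(x))/D(x)$ does not vanish $\mu_0^{\otimes2}$-a.e. Hence there are a unit vector $e$ and a rectangle $S\times S'$ over which its component along $e$ has non-zero integral. We may take $S$ bounded, with $\inf_SD>0$. Let $u=\delta e\,\one_S$, where $\delta>0$ and $\delta^2\E|\xi_1(0)|^2\le1/2$. The function $v$ of \eqref{eq:v} then has $\sigma^2:=\mu_0(v^2)>0$.

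We have $|\hat f(\omega)|^2\ge1-|\omega|^2\E|\xi_1(0)|^2$, so Lemma \ref{lem:test} applies with $\omega_j=u(X_j)/\sqrt k$. Put
\[
T_i=u(X_i)\cdot\Delta_i,\qquad g_{ij}=\frac{A^n_{ij}(0)}{D(X_i)}\,u(X_i)\cdot(X_j-L(X_i)),\qquad T^0_i=\frac1{n-1}\sum_{j\ne i}g_{ij}.
\]

Given $X_1=x\in S$, the vector $\Phi$ is an average of centered i.i.d.\ terms, whose moments are bounded uniformly in $x$. Its $L^p$ norm is thus $O(n^{-1/2})$ for every $p$, and the event $|\Gamma|>1/2$ is negligible. Off this event, substitute $L^n_1(0)=L(x)+\Delta_1$ in \eqref{eq:id} and solve for $\Delta_1$. This gives $|\Delta_1-G|\le C(|\Phi|^2+1/n)$. On this event, we use that $|\Delta_1|\le\sum_jA^n_{1j}(0)|X_j-L(x)|$ has $L^8$ norm $O(n)$. Therefore
\[
\|T_1-T_1^0\|_{L^4}\le C/n,\qquad\|T_1\|_{L^4}\le Cn^{-1/2}.
\]

Each $g_{ij}$ is centered given $X_i$, and $\E[g_{ij}|X_j]=v(X_j)$. Expanding the sums gives
\[
\E(T_1^0)^2=\frac{\E g_{12}^2}{n-1}\ge\frac{\sigma^2}{n-1},\qquad\E[T_1^0T_2^0]=\frac{(n-2)\sigma^2+\E[g_{12}g_{21}]}{(n-1)^2}.
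\]
So $\E T_1^2$ and $\E[T_1T_2]$ are both at least $\sigma^2/(2n)$ for large $n$. The variable $W=\gamma k^{-1/2}\sum_{j\le k}T_j$ then satisfies
\[
\E W^2\ge\frac{\gamma^2\sigma^2k}{2n},\qquad\E W^4\le k^2\,\E T_1^4\le\frac{Ck^2}{n^2}.
\]
Since $1-\cos W\ge W^2/2-W^4/24$, there is $c_*>0$ such that $\TV^n_k(1)\ge ck/n$ for $k\le c_*n$. Monotonicity in $k$ and $t$ gives the remaining cases. \qed

\subsection{Proof of Corollary \ref{cor:sharp}}

By Theorems \ref{thm:upper} and \ref{thm:lower}, it remains to show that $\int D_s^{-1}d\mu_s\le C/\rho$ in the Gaussian case. Let $\sigma_0^2$ and $\sigma_1^2$ be the variances of the coordinates of $\mu_0$ and $f$. Put $v_s=\sigma_0^2+s\sigma_1^2$, and let $\varphi_s$ be the $N(0,v_sI_d)$ density. Let $p_s$ be the density of $Z^{(1)}(s)$ and let $g_s=\log(p_s/\varphi_s)$. Constants below do not depend on $\rho$.

We first show that $|g_s(z)|\le C(1+|z|)$. We have $g_0=0$. The drift $Z^{(1)}(s+1)-Z^{(1)}(s)-\xi_1(s)$ is bounded by $R$. Shifting the argument of $f(z-y)$ by at most $R$ changes its logarithm by at most $C(1+|z|+|y|)$. By induction, $p_{s+1}(z)$ lies between the two values
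\[
\int f(z-y)\varphi_s(y)e^{\pm C(1+|z|+|y|)}dy=\varphi_{s+1}(z)\,\E e^{\pm C(1+|z|+|Y_z|)}.
\]
Here $Y_z$ is Gaussian, with mean $zv_s/v_{s+1}$ and a covariance that does not depend on $z$. The claim follows.

For $s\ge1$, the density $p_s$ is a convolution with $f$, so $\log p_s(z)+|z|^2/(2\sigma_1^2)$ is smooth and convex. Hence
\[
h\cdot\nabla g_s(z)\le g_s(z+h)-g_s(z)+C|h|^2.
\]
Optimizing over $|h|=\sqrt{1+|z|}$ gives $|\nabla g_s(z)|\le C\sqrt{1+|z|}$.

For $|z|\ge r$, consider the ball of radius $r/4$ about $z-rz/(2|z|)$. Its points $y$ satisfy $|y-z|\le r$ and $|y|\le|z|-r/4$. Therefore
\[
p_s(y)\ge p_s(z)\exp\Big(\frac{r|z|}{8v_s}-C\sqrt{1+|z|}\Big)\ge c\,p_s(z)e^{c|z|}.
\]
For $|z|<r$, the last bound holds on the ball of radius $r/4$ about $z$. So $D_s(x)\ge c\rho\,p_s(z)e^{c|z|}$ whenever $x(s)=z$, and
\[
\int D_s^{-1}d\mu_s\le\frac C\rho\int e^{-c|z|}dz\le\frac C\rho.\tag*{\qed}
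\]

\subsection{Proof of Proposition \ref{prop:examples}}

In (a) and (b), the upper bounds follow from Theorem \ref{thm:upper}. At time $0$ the graph consists of one clique for each occupied interval $S_j=[3j,3j+1]$. On $S_j$ we have $D=p_j$, and $L$ is the midpoint of $S_j$. Thus $\kappa_n(1)=\sum_j(1\wedge np_j)$, which gives the stated orders of $\kappa_n(1)$. Given the cliques, $\Delta_i$ is the average of independent $\mathrm{Unif}[-\frac12,\frac12]$ variables, one for each member of the clique of $i$. Note also that $\hat f(1)>1/2$.

(a) Each non-empty clique contributes $1/12$ to the conditional mean of $\sum_i\Delta_i^2$. So
\[
\E\Delta_1^2=\frac1{12n}\sum_j\big(1-(1-p_j)^n\big)\ge c\,\frac{\kappa_n(1)}n.
\]
Apply Lemma \ref{lem:test} with $k=1$ and $\omega_1=1$, and use $|\Delta_1|\le1/2$.

(b) Let $S$ be the union of the $S_j$ with $np_j\le1$. Then $\pi:=\mu_0(S)\asymp\kappa_n(1)/n$. Suppose that $k\le1/(2\pi)$. Set $\omega_j=1$ if $j$ is the only index in $[1:k]$ with $X_j\in S$, and $\omega_j=0$ otherwise.

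Given any value of $X_j$ in $S$, the probability that $\omega_j=1$ and agent $j$ is alone in its clique is at least $(1-\pi)^{k-1}(1-1/n)^{n}\ge1/8$. In that case $\Delta_j$ is the offset of $X_j$ from the midpoint of its interval. These events are disjoint for different $j$, so Lemma \ref{lem:test} gives $\TV^n_k(1)\ge ck\pi$. Larger $k$ are covered by monotonicity.

(c) The residual $Z_1(1)-(1-\gamma)Z_1(0)$ lies in $[-1,1]$ in the limit. In the $n$-agent system it is the sum of $\xi_1(0)$ and an independent $N(0,\gamma^2/n)$ variable. It therefore leaves $[-1,1]$ with probability at least $cn^{-1/2}$. \qed

\appendix
\section{Useful Lemmas}\label{sec:useful}

\begin{lemma}\label{lem:hell}
Let $P,P'$ be probability measures and let $\hel=\hel(P,P')$.
\begin{enumerate}[label=(\alph*),nosep]
\item For measurable $F$, $\big(\int|F|\,d|P-P'|\big)^2\le2\hel^2\,(P+P')(F^2)$.
\item If $|F|\le1$, then $|P(F)-P'(F)|\le2\hel^2+P'(F^2)$.
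\end{enumerate}
\end{lemma}

\begin{proof}
Let $p,p'$ be densities with respect to a common measure, and write $|p-p'|=|\sqrt p-\sqrt{p'}|(\sqrt p+\sqrt{p'})$. Part (a) is the Cauchy--Schwarz inequality. For (b), note that
\[
|F||p-p'|\le(\sqrt p-\sqrt{p'})^2+2|\sqrt p-\sqrt{p'}|\,|F|\sqrt{p'}\le2(\sqrt p-\sqrt{p'})^2+F^2p'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $A_1,\dots,A_n$ be independent Bernoulli variables with means $p_1,\dots,p_n$, where $p_i=1$ for some $i$. Then $\E[A_j/\sum_lA_l]\le2p_j/\sum_lp_l$ for every $j$.
\end{lemma}

\begin{proof}
Let $a=|\{i,j\}|$ and $Y=\sum_{l\notin\{i,j\}}A_l$. The left side equals $p_j\E(a+Y)^{-1}$. Using the same integral representation as in \cite{GSS},
\[
\E\frac1{1+Y}=\int_0^1\prod_{l\notin\{i,j\}}(1-p_lx)\,dx\le\int_0^1e^{-x\E Y}dx\le\frac1{\E Y}.
\]
Hence $\E(a+Y)^{-1}\le\min\{1/a,1/\E Y\}\le2/(a+\E Y)\le2/\sum_lp_l$.
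\end{proof}

\begin{lemma}\label{lem:noise}
Let $f=e^{-V}$ be as in Assumption \ref{as:rate}. Then $H(f(\cdot-h)|f)\le K_V|h|^2/2$, and
\[
\int e^{\lambda|y|}|\nabla f|\,dy\le C,\qquad\int e^{\lambda|y|}\,\big|f(y-h)-f(y)+h\cdot\nabla f(y)\big|\,dy\le Ce^{\lambda|h|}|h|^2.
\]
The last two bounds hold for $\lambda=0$ with $C=C(d,K_V)$. They hold for every $\lambda\ge0$ if $f$ has all exponential moments.
\end{lemma}

\begin{proof}
For a smooth, compactly supported $\chi$ with $0\le\chi\le1$, integration by parts gives
\[
\int\chi^2|\nabla V|^2f=\int\big(\chi^2\operatorname{tr}\nabla^2V+2\chi\nabla\chi\cdot\nabla V\big)f\le dK_V+\frac12\int\chi^2|\nabla V|^2f+2\int|\nabla\chi|^2f.
\]
Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$ yields $\int|\nabla V|^2f\le2dK_V$. So $\nabla f=-f\nabla V$ and $\nabla^2f=(\nabla V\otimes\nabla V-\nabla^2V)f$ are integrable, and $\int f\nabla V=0$. It follows that
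\[
H(f(\cdot-h)|f)=\int\big(V(y+h)-V(y)\big)f(y)\,dy\le K_V|h|^2/2.
\]
If $f$ has all exponential moments, then $|\nabla V(y)|\le C(1+|y|)$ shows that $e^{\lambda|y|}(|\nabla f|+|\nabla^2f|)$ is integrable. In both cases, the last bound follows from Taylor's formula with integral remainder.
\end{proof}

\end{document}
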